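\documentclass{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\p}{{\mathbb{P}^1}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
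\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Chern classes of $H$-instanton bundles on scrolls]{The second Chern classes of $H$-instanton bundles on three-dimensional rational normal scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Instanton bundles, rational normal scrolls, moduli spaces, Serre correspondence, Hankel matrices}
\subjclass[2020]{Primary: 14J60; Secondary: 14D20, 14F06}

\begin{abstract}
We determine all the second Chern classes of $H$-instanton bundles, and of $\mu$-stable ones, on every smooth rational normal scroll $S(a_0,a_1,a_2)$. Once the degree of $c_2$ on the fibres is fixed, the charges that occur form a half-line together with finitely many further values, and gaps do appear. Then we determine exactly which classes are realized by $\mu$-stable $H$-instantons $\sE$ with $\Ext^2(\sE,\sE)=0$. Each of these classes gives a generically smooth component of the moduli space, of the expected dimension.
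\end{abstract}
\maketitle

\section*{Introduction}

An instanton bundle on $\PP^3$ is a rank two bundle $\sE$ with $c_1(\sE)=0$ and $h^0(\sE)=h^1(\sE(-2))=0$, and such bundles exist for every positive value of $c_2$. Faenzi \cite{Fa} and Kuznetsov \cite{Kuz} carried the notion over to Fano threefolds of Picard number one. Antonelli and Malaspina \cite{AM} extended it to any polarized threefold $(X,H)$. They call a rank two vector bundle $\sE$ an \emph{$H$-instanton bundle} of charge $k=c_2(\sE)H$ when
\begin{itemize}
\item $c_1(\sE)=2H+K_X$;
\item $\sE$ is $\mu$-semistable and $h^0(X,\sE)=0$;
\item $h^1(X,\sE(-H))=0$.
\end{itemize}
In higher Picard number the charge no longer determines $c_2$, and the first problem is to decide which classes occur.

The main examples of \cite{AM} are the rational normal scrolls $S=S(a_0,a_1,a_2)$, with $0<a_0\le a_1\le a_2$, of degree $c=a_0+a_1+a_2$. If $F$ is the class of a fibre of $S\to\p$, we write
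\[
c_2(\sE)=k_1H^2+k_2HF,\qquad k=ck_1+k_2 .
\]
By \cite[Theorem 1]{AM}, $\mu$-stable instantons with $\Ext^2(\sE,\sE)=0$ exist on every scroll for $k_1=1$ and $k\ge1$. For larger $k_1$, \cite[Theorem 2]{AM} provides them on two families of scrolls. On $S(a,a,b)$ with $b\le a+1$ the range is $k\ge a(k_1-1)+1$. On scrolls of even degree with $a_0+a_1>a_2$ it is $k\ge \frac c2(k_1+1)+1$, although the construction given there starts from $k=\frac c2(k_1-1)+1$.

Casnati and Genc \cite{CG} studied the analogous problem for the anticanonical polarization on the two Fano threefolds underlying $S(a,a,a)$ and $S(a,a,a+1)$. Antonelli and Casnati \cite[Section 10]{AC} constructed $\mu$-semistable instantons with any value of $h^1(\sE)$ on scrolls over curves. For $\p$-bundles over $\PP^2$ we refer to \cite{GJ,GM}. As far as we know, the set of possible pairs $(k_1,k_2)$ on an arbitrary scroll has not been determined.

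In this paper we determine it. Set
\begin{gather*}
\delta=a_1-a_0,\qquad \eps=a_2-a_1,\qquad \nu=k-1-a_2(k_1-1),\\
\varphi(j)=\delta j^2-\eps j,\qquad p(j,w)=(j+1)w+\delta\binom{j+1}{2}.
\end{gather*}

\begin{theoremint}\label{T1}
Let $S=S(a_0,a_1,a_2)$ be any smooth rational normal scroll. An $H$-instanton bundle with $c_2=k_1H^2+k_2HF$ exists on $S$ if and only if $k_1\ge0$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\nu\ge\varphi(j)$ for some integer $j$ with $0\le j<k_1$;
\item[(ii)] $\nu=\varphi(k_1)+(2k_1+1)w$ for some integer $w\ge0$ with $p(k_1,w)\ge a_2$.
\end{enumerate}
The same statement holds for $\mu$-stable $H$-instanton bundles, with $p(k_1,w)>a_2$ in \textup{(ii)}.
\end{theoremint}

Here are three special cases, with $k_1\ge1$.
\begin{itemize}
\item On $S(a,a,b)$ the condition is $k\ge a(k_1-1)+1$, for every $b$.
\item If $a_0+a_2\le 2a_1$, the condition is $k\ge a_2(k_1-1)+1$.
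\item On $S(1,2,13)$ with $k_1=5$, the charges that occur are $k=23$ and all $k\ge25$. Thus there is a $\mu$-stable instanton $\sE$ such that no instanton has second Chern class $c_2(\sE)+HF$.
\end{itemize}

Our second result gives the optimal range for the conclusion of \cite[Theorems 1 and 2]{AM}. We denote by $\MI(c_2)$ the moduli space of $\mu$-stable $H$-instanton bundles with second Chern class $c_2$.

\begin{theoremint}\label{T2}
A $\mu$-stable $H$-instanton bundle $\sE$ with $c_2(\sE)=k_1H^2+k_2HF$ and $\Ext^2(\sE,\sE)=0$ exists on $S(a_0,a_1,a_2)$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $k_1\ge1$ and $k\ge a_2(k_1-1)+1$, or $k_1=0$ and $k\ge2$;
\item[(b)] $k_1\ge1$, $a_0=a_1$, $a_2-a_1=2w+1$ is odd, and either $\nu>w-k_1$, or $\nu=w-k_1$ and $(k_1+1)w>a_2$.
\end{enumerate}
Any such $\sE$ has $\Ext^3(\sE,\sE)=0$ and splits as $\sO_\p\oplus\sO_\p(-1)$ on the general line of each fibre. It is a smooth point of an irreducible component of $\MI(k_1H^2+k_2HF)$ of dimension
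\[
2\bigl(c-5+2k_1(c+1)+3k_2\bigr).
\]
\end{theoremint}

Since $a_0+a_1>a_2$ means $a_2<\frac c2$, the range (a) is larger than the one of \cite{AM} also on the scrolls of even degree considered there.

The proofs are based on the surface $Y=S(a_0,a_1)\subset S$. After the preliminaries of Section 1, we show in Section 2 that $\nu$ is governed by the generic splitting type $(j,-j-1)$ of $\sE$ on the ruling of $Y$, and that $j\le k_1$. This gives the necessary conditions. In Section 3 we cover the range (a) by applying Serre's correspondence to disjoint rational curves, a method already used in \cite{AM,CG,AC}.

Below that range every line of the ruling of $Y$ is a jumping line, and we need other constructions. We encode a bundle on $Y$ by a Hankel matrix of binary forms, extend it to $S$, and perform an elementary transformation along $Y$. Section 4 treats the case $j<k_1$. Section 5 treats the case $j=k_1$, where the bundles are unstable on all the fibres; this case is responsible for the gaps. Theorem \ref{T2} is proved in Section 6.

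\section{Instanton bundles on rational normal scrolls}

We work over an algebraically closed field $\kk$ of characteristic $0$. Let $\pi\colon S=\PP(\bigoplus_i\sO_\p(a_i))\to\p$ be the projection. We have
\[
H^3=c,\qquad H^2F=1,\qquad F^2=0,\qquad K_S=-3H+(c-2)F .
\]
All the direct images of $\sO_S(aH+bF)$ vanish for $a=-1,-2$, and $H^2(\sO_S(aH+bF))=0$ for $a\ge-2$. We say instanton for $H$-instanton bundle. An instanton $\sE$ satisfies
\begin{equation}\label{c1}
c_1(\sE)=-H+(c-2)F,
\end{equation}
so its slope is $-1$. By Serre duality $H^i(\sE(-H))=0$ for all $i$. Subscripts denote restrictions. For every rank two bundle satisfying \eqref{c1}, Riemann--Roch on a fibre $F\cong\PP^2$ gives $\chi(\sE_F(-1))=-k_1$.

\begin{lemma}\label{fibres}
Let $\sE$ be an instanton and let $F$ be any fibre.
\begin{enumerate}
\item[(i)] $R^1\pi_*\sE(-H)\cong\sO_\p(-1)^{\oplus k_1}$, $h^0(\sE_F(-1))=0$ and $h^1(\sE_F(-1))=k_1$.
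\item[(ii)] $h^0(\sE_F)\le1$, and $\sE_l\cong\sO_l\oplus\sO_l(-1)$ for the general line $l\subset F$.
\item[(iii)] $H^2(\sEnd\,\sE_F)=H^2(\sEnd\,\sE_F\otimes\sO_F(-1))=0$.
\item[(iv)] If $k_1\ge1$, then $h^1(\sEnd\,\sE_F)=4k_1-4+3h^0(\sE_F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Leray spectral sequence each $R^i\pi_*\sE(-H)$ has no cohomology, so it is a sum of copies of $\sO_\p(-1)$. Being all locally free, these sheaves commute with base change. Since $H-F$ is effective we have $H^0(\sE(-H+F))=0$, so $\pi_*\sE(-H)=0$. Hence $h^0(\sE_F(-1))=0$, and $h^2(\sE_F(-1))=0$ by duality. This proves (i).

If $h^0(\sE_F)=0$, then $\sE_F$ is stable and (ii) is the Grauert--M\"ulich theorem \cite{OSS}. Otherwise, by (i), a nonzero section vanishes on a finite scheme $Z$ of length $k_1$. Then (ii) follows from
\begin{equation}\label{unstable}
0\to\sO_F\to\sE_F\to\sI_Z(-1)\to0 .
\end{equation}

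For (iii) it suffices, by duality, to show $\Hom(\sE_F,\sE_F(-2))=0$. A nonzero map has zero determinant, so its image is a torsion free sheaf of rank one, say of degree $e$. Then $\sE_F(-2-e)$ and $\sE_F^\vee(e)\cong\sE_F(e+1)$ both have sections, which contradicts (i).

Finally $\chi(\sEnd\,\sE_F)=5-4k_1$. If $\sE_F$ is stable, it is simple. In the situation \eqref{unstable} an endomorphism acts by a scalar on $H^0(\sE_F)$. Those acting by zero form the space $\Hom(\sI_Z(-1),\sE_F)=H^0(\sE_F(1))$, which has dimension $3$ because $Z\neq\emptyset$. This gives (iv).
\end{proof}

Let $Y=\PP(\sO_\p(a_0)\oplus\sO_\p(a_1))\in|H-a_2F|$. We write $\pi$ also for its ruling. Put $f=F|_Y$ and $C=(H-a_1F)|_Y$. The classes $C$ and $f$ generate $\Pic(Y)$ and span the effective cone, and
\[
C^2=-\delta,\qquad Cf=1,\qquad Y|_Y=C-\eps f,\qquad K_{Y|\p}=-2C-\delta f.
\]
If $z$ is an affine coordinate on the rulings, then for $m\ge0$
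\begin{equation}\label{push}
\pi_*\sO_Y(mC)=\bigoplus_{i=0}^m\sO_\p(-i\delta)\,z^i .
\end{equation}
Observe that
\begin{equation}\label{nu}
\nu=c_2(\sE)Y+a_2-1 .
\end{equation}
We will check stability by means of the following criterion.

\begin{lemma}\label{stab}
Let $\sE$ be a rank two bundle satisfying \eqref{c1} and $\pi_*\sE(-H)=0$. Suppose there is an exact sequence $0\to\sO_Y(A)\to\sE_Y\to\sI_Z(B)\to0$, where $Z$ is finite and the coefficients of $f$ in $A$ and $B$ are non-negative. Then $\sE$ is $\mu$-semistable if and only if $H^0(\sE)=0$, and $\mu$-stable if and only if $H^0(\sE(F))=0$.
\end{lemma}

\begin{proof}
Let $\sO_S(-xH+yF)\subset\sE$ be a saturated subsheaf of degree $y-xc\ge-1$. It is enough to prove $x=0$. As $\pi_*\sE(-H)=0$, we have $x\ge0$. Since the subsheaf is saturated, it induces a nonzero map from $\sO_Y(-xC+(y-xa_1)f)$ to $\sE_Y$, hence to $\sO_Y(A)$ or to $\sO_Y(B)$. The coefficients of $f$ in $A$ and $B$ add up to $a_0+a_2-2$. Therefore
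\[
x(a_0+a_2)-1\le y-xa_1\le a_0+a_2-2,
\]
and $x=0$.
\end{proof}

\section{Restrictions on the second Chern class}

Given integers $j\ge0$ and $w$, we define divisors on $Y$ by
\[
L=jC+(a_2-1-w)f,\qquad L'=-(j+1)C+(a_0-1+w)f .
\]
Let $\sE$ be a rank two bundle satisfying \eqref{c1}, and let $(j,-j-1)$, with $j\ge0$, be its splitting type on the general ruling of $Y$. Then $\pi_*\sE_Y(-jC)$ is a line bundle, which we write as $\sO_\p(a_2-1-w)$. The induced map $\sO_Y(L)\to\sE_Y$ has no zeros on the general ruling and does not vanish identically on any ruling. We obtain the canonical extension of Brosius \cite{Bro}
\begin{equation}\label{can}
0\to\sO_Y(L)\to\sE_Y\to\sI_Z(L')\to0,
\end{equation}
where $Z$ is finite, say of length $\ell$. We say that $\sE$ has \emph{type} $(j,w,\ell)$. From $c_2(\sE_Y)=LL'+\ell$ and \eqref{nu} we get
\begin{equation}\label{formula}
\nu=\varphi(j)+(2j+1)w+\ell .
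\end{equation}
The sequence \eqref{can} satisfies the hypothesis of Lemma \ref{stab} whenever $0\le w<a_2$.

\begin{proposition}\label{nec}
If $\sE$ is an instanton of type $(j,w,\ell)$, then $w\ge0$ and $j\le k_1$. If $j=k_1$, then $\ell=0$, $h^0(\sE_F)=1$ for every fibre $F$, and $\pi_*\sE\cong\sO_\p(a_2-1-p(j,w))$.
\end{proposition}

\begin{proof}
The sequence $0\to\sE(-H)\to\sE(-a_2F)\to\sE_Y(-a_2f)\to0$ gives $H^0(\sE_Y(-a_2f))=0$. So $L-a_2f=jC-(w+1)f$ is not effective, that is $w\ge0$.

Let $F$ be any fibre and let $(j',-j'-1)$ be the splitting type on $l=F\cap Y$. By semicontinuity $j'\ge j$. The sequence
\begin{equation}\label{line}
0\to H^0(\sE_F)\to H^0(\sE_l)\to H^1(\sE_F(-1))
\end{equation}
and Lemma \ref{fibres} give $j'+1\le 1+k_1$.

Suppose $j=k_1$. Then $j'=j$ for every $F$, which forces $Z=\emptyset$. Moreover $h^0(\sE_F)=1$ and the last map of \eqref{line} is onto. By base change the sequence
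\[
0\to\pi_*\sE\to\pi_*\sE_Y\to R^1\pi_*\sE(-Y)\to0
\]
is exact. Its middle term is $\bigoplus_{i=0}^j\sO_\p(a_2-1-w-i\delta)$ and its last term is $\sO_\p(a_2-1)^{\oplus j}$. We conclude by comparing degrees.
\end{proof}

\section{Construction of instanton bundles from disjoint curves}

\begin{definition}
For a locally complete intersection curve $\Gamma\subset S$ set $\vartheta_\Gamma=\sO_\Gamma(-H+(a_2-1)F)$. We call $\Gamma$ \emph{admissible} if $\vartheta_\Gamma$ has no cohomology and an isomorphism $\vartheta_\Gamma^{\otimes2}\cong\omega_\Gamma$ is given.
\end{definition}

Let $\Lambda=H+(2a_2-c)F$. An isomorphism $\vartheta_\Gamma^{\otimes2}\cong\omega_\Gamma$ is the same as a trivialization of $\det\sN_{\Gamma|S}\otimes\sO_S(-\Lambda)$. Since the direct images of $\sO_S(-\Lambda)$ vanish, we have
\begin{equation}\label{localext}
\Ext^1(\sI_\Gamma(\Lambda),\sO_S)\cong H^0(\det\sN_{\Gamma|S}\otimes\sO_S(-\Lambda)),
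\end{equation}
and the same holds over $\pi^{-1}(U)$ for every open $U\subset\p$. By Serre's correspondence \cite{Ar}, an extension is locally free exactly when the corresponding section vanishes nowhere. Thus an admissible curve determines a vector bundle
\begin{equation}\label{serre}
0\to\sO_S(-H+(a_0+a_1-1)F)\to\sE\to\sI_\Gamma((a_2-1)F)\to0 .
\end{equation}
It satisfies \eqref{c1}, $\pi_*\sE(-H)=0$ and $H^{i+1}(\sE(-H))\cong H^i(\vartheta_\Gamma)=0$. Moreover
\begin{equation}\label{inv}
k_1=\Gamma F,\qquad \nu=\Gamma Y,\qquad H^0(\sE(bF))\cong H^0(\sI_\Gamma((a_2-1+b)F)).
\end{equation}
Conversely, if a vector bundle $\sE$ fits into \eqref{serre} and $\sE(-H)$ has no cohomology, then $\Gamma$ is admissible and determines $\sE$.

\begin{construction}\label{add}
A disjoint union of admissible curves is admissible, and we will use two families of such curves.

A line in a fibre is admissible. Its normal bundle is $\sO_\p\oplus\sO_\p(1)$. A general line in a general fibre avoids any given curve and meets $Y$ at one point.

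The open set $S\setminus Y$ is the total space of $\sO_\p(a_2-a_0)\oplus\sO_\p(a_2-a_1)$. A section $\Sigma$ of this bundle has $\Sigma H=a_2$, so it is admissible, and its normal bundle is the bundle itself. As the latter is globally generated of rank two, a general $\Sigma$ avoids any given curve.

Hence we may add $s$ sections and $\ell$ lines to any admissible curve, possibly the empty one. By \eqref{inv} this increases $k_1$ by $s$ and $\nu$ by $\ell$.
\end{construction}

\begin{proposition}\label{easy}
Suppose $k_1\ge1$ and $\nu\ge0$, or $k_1=0$ and $k\ge1$. Then there is an instanton $\sE$ with $c_2(\sE)=k_1H^2+k_2HF$ and $\Ext^2(\sE,\sE)=0$. It is $\mu$-stable unless $(k_1,k)=(0,1)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ consist of $k_1$ sections and $\nu$ lines in distinct fibres, as in Construction \ref{add}. As $\Gamma\cap Y$ is finite, Lemma \ref{stab} applies to the restriction of \eqref{serre} to $Y$. If $k_1\ge1$, then $H^0(\sE(F))=0$ by \eqref{inv}. If $k_1=0$, then $\nu=a_2-1+k$, and $H^0(\sE(bF))=0$ exactly when $b<k$. This proves the assertions on stability.

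Put $\sF=\sE(H-(a_0+a_1-1)F)$, so that $\det\sF=\sO_S(\Lambda)$ and $\sF_\Gamma\cong\sN_{\Gamma|S}$. The sheaves $\sO_\Gamma$, $\sN_{\Gamma|S}$ and $\det\sN_{\Gamma|S}$ have no $H^1$. So $H^2(\sI_\Gamma)=H^2(\sI_\Gamma(\Lambda))=0$, and \eqref{serre} gives $H^2(\sF^\vee)=H^2(\sF)=0$. It follows that $H^2(\sI_\Gamma\otimes\sF)=0$. We conclude by the sequence $0\to\sF^\vee\to\sEnd\,\sE\to\sI_\Gamma\otimes\sF\to0$.
\end{proof}

\section{The case $j<k_1$}

We first set up the notation for this section and the next one. Fix $j\ge1$ and $w\ge0$, and put
\[
D=H-F,\qquad M=L+Y|_Y=(j+1)C+(a_1-1-w)f .
\]
On $Y$ we have $M-D=jC-wf$ and $L'-D=K_{Y|\p}-(M-D)$. By \eqref{push} and relative duality,
\[
W:=\pi_*\sO_Y(M-D)=\bigoplus_{i=0}^j\sO_\p(-w-i\delta)z^i,\qquad R^1\pi_*\sO_Y(L'-D)=W^\vee .
\]
Note that $\deg W=-p(j,w)$. In the same way a class in $H^1(\sO_Y(L'-M))$ is a linear form $\eta$ on $\pi_*\sO_Y(2jC-2wf)$. We identify it with the tuple
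\[
h=(h_0,\dots,h_{2j}),\qquad h_i=\eta(z^i)\in H^0(\sO_\p(2w+i\delta)).
\]
Let
\begin{equation}\label{B}
0\to\sO_Y(L')\to\sB_h\to\sO_Y(M)\to0
\end{equation}
be the corresponding extension. Its connecting homomorphisms are cup products with the extension class, so they send a polynomial $Q(z)$ to the linear form $Q'\mapsto\eta(QQ')$. For the twist by $-D$ we obtain the Hankel matrix
\[
A_h=(h_{a+b})_{0\le a,b\le j}\colon W\to W^\vee .
\]
Therefore $\pi_*\sB_h(-D)=\ker A_h$ and $R^1\pi_*\sB_h(-D)=\coker A_h$. On the ruling over $t\in\p$ the bundle $\sB_h$ has splitting type $(e,-e)$, where $e$ is the corank of $A_h(t)$.

Suppose $\sG$ is a vector bundle on $S$ with $\sG_Y\cong\sB_h$. Its elementary transformation
\begin{equation}\label{elm}
0\to\sE\to\sG\to\sO_Y(M)\to0
\end{equation}
is a vector bundle satisfying \eqref{c1}, and there are exact sequences
\begin{equation}\label{elm2}
0\to\sG(-Y)\to\sE\to\sO_Y(L')\to0,\qquad 0\to\sO_Y(L)\to\sE_Y\to\sO_Y(L')\to0 .
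\end{equation}
So $\sE$ has type $(j,w,0)$. We have to choose $h$ and $\sG$ in such a way that $\sE(-H)$ has no cohomology.

\begin{lemma}\label{matrices}
Suppose $\rho:=\eps-j\delta-w\ge0$. There is a tuple $h$ with the following properties.
\begin{enumerate}
\item[(i)] $A_h=v^{T}v$ for a map $v\colon W\to\sO_\p^{\oplus j+1}$ whose determinant $\Delta$ is nonzero and has only simple zeros. Moreover $A_h$ has corank at most one at every point.
\item[(ii)] There is $Q=\sum_{i=0}^{j+1}q_iz^i$, where the forms $q_i\in H^0(\sO_\p(\rho+(j+1-i)\delta))$ have no common zero, such that $\eta(z^mQ)=0$ for $0\le m<j$.
\end{enumerate}
The values of these tuples at any given point of $\p$ are dense in $\Af^{2j+1}$.
\end{lemma}

\begin{proof}
We regard forms of degree $e$ as polynomials of degree at most $e$ in an affine coordinate $t$. Let $\langle\ ,\ \rangle$ be the standard symmetric form on $\kk^{j+1}$.

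Choose general forms $\lambda_0,\dots,\lambda_j$ of degree $\delta$ and $\omega_0,\dots,\omega_j$ of degree $w$. Put $T_0=\mathrm{diag}(\lambda_a)$ and $v_0=(\omega_0,\dots,\omega_j)^T$. The matrix with columns $v_0,T_0v_0,\dots,T_0^jv_0$ has determinant $\prod_a\omega_a\prod_{a<b}(\lambda_b-\lambda_a)$, whose zeros are simple. Its Gram matrix is the Hankel matrix of the tuple
\begin{equation}\label{moments}
\Bigl(\sum_a\omega_a^2\lambda_a^i\Bigr)_{0\le i\le 2j}.
\end{equation}
At a zero of the determinant, this sum reduces to $j$ terms with distinct $\lambda_a$ and nonzero coefficients, so the Gram matrix has rank $j$. Thus (i) holds. We now perturb $T_0$ in order to get (ii).

By the Cauchy--Binet formula the leading $j\times j$ minor of the Gram matrix is not identically zero. Choose distinct points $t_1,\dots,t_\rho\in\Af^1$ where it does not vanish. For $\tau\in\kk$ and $\xi=(\xi_1,\dots,\xi_\rho)\in(\kk^{j+1})^\rho$ define
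\[
v_{i+1}=T_0v_i+\tau\sum_{b=1}^\rho\frac{\langle\xi_b,v_i(t)-v_i(t_b)\rangle}{t-t_b}\,\xi_b,\qquad 0\le i<j .
\]
The entries of $v_i$ are polynomials of degree at most $w+i\delta$. So the $v_i$ are the columns of a map $v\colon W\to\sO_\p^{\oplus j+1}$. Consider the equations
\begin{equation}\label{eqs}
\langle\xi_b,v_i(t_b)\rangle=0,\qquad 1\le b\le\rho,\quad 0\le i<j,
\end{equation}
in the unknowns $(\tau,\xi)$. For $\tau=0$ they are independent linear equations in $\xi$, which say that each $\xi_b$ is orthogonal to a non-degenerate hyperplane. Hence there is a solution $(0,\xi^0)$ with $\langle\xi^0_b,\xi^0_b\rangle\ne0$ for all $b$, and at this point the scheme of solutions is smooth over the $\tau$-line. The conditions on $\det v$ and on the corank of $v^Tv$ are open. So they hold at the general solution near $(0,\xi^0)$, where moreover $\tau\neq0$ and $\langle\xi_b,\xi_b\rangle\ne0$.

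For such a solution \eqref{eqs} gives $v_i=T^iv_0$ for $i\le j$, where
\[
T=T_0+\tau\sum_b\frac{\xi_b\xi_b^{T}}{t-t_b}.
\]
As $T$ is symmetric, $v^Tv=A_h$ with $h_i=\langle v_0,T^iv_0\rangle$, and (i) holds. Put $\alpha=\prod_b(t-t_b)$ and $Q=\alpha\det(z-T)$. The residues of $T$ have rank one, so its minors have at most simple poles at the $t_b$. At infinity $T$ has a pole of order at most $\delta$. Hence the $q_i$ are forms of the required degrees. The form $q_{j+1}=\alpha$ vanishes only at the $t_b$, and $q_j(t_b)=-\tau\alpha'(t_b)\langle\xi_b,\xi_b\rangle\neq0$. Finally $\eta(z^mQ)=\langle v_0,T^mQ(T)v_0\rangle=0$ for $m<j$, by the Cayley--Hamilton theorem.

Every general tuple \eqref{moments} is a limit of the tuples just constructed. So for the last assertion it is enough that the map $\Af^{2j+2}\to\Af^{2j+1}$ defined by \eqref{moments} be dominant. Its differential is generically onto, because a nonzero polynomial of degree at most $2j$ cannot have $j+1$ double roots.
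\end{proof}

\begin{construction}\label{main}
Let $h$ and $Q$ be as in Lemma \ref{matrices}, and set $u=a_0+a_1-a_2-1$.

\medskip
\noindent\textbf{Step 1:} A section of $\sB_h(-uf)$.

The polynomial $Q$ is a section of $\sO_Y(M-uf)$. By Lemma \ref{matrices}(ii) it lifts to a section of $\sB_h(-uf)$ which does not vanish identically on any ruling. The splitting type of $\sB_h$ is $(1,-1)$ over the zeros of $\Delta$ and $(0,0)$ elsewhere. So the zero scheme $P$ of this section meets the rulings of the first kind in one reduced point and misses the others. In particular $\pi$ embeds $P$ in $\p$. From
\begin{equation}\label{BP}
0\to\sO_Y(uf)\to\sB_h\to\sI_P((a_2-1)f)\to0
\end{equation}
we get
\begin{equation}\label{cok}
\coker A_h=R^1\pi_*\sB_h(-D)\cong\pi_*\sO_P .
\end{equation}
Since $\det A_h=\Delta^2$, the component $P_t$ of $P$ over a zero $t$ of $\Delta$ has length two.

\medskip
\noindent\textbf{Step 2:} Extending $\sB_h$ to $S$.

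For each zero $t$ of $\Delta$ choose a line $l_t\not\subset Y$ in the fibre over $t$, through the support of $P_t$. Following Ferrand \cite{Fe}, a surjection $\sN_{l_t|S}^\vee=\sO_{l_t}\oplus\sO_{l_t}(-1)\to\sO_{l_t}(1)$ defines a locally complete intersection double structure $R_t$ on $l_t$, with
\begin{equation}\label{ribbon}
0\to\sO_{l_t}(1)\to\sO_{R_t}\to\sO_{l_t}\to0 .
\end{equation}
The kernel of the surjection at one point can be prescribed, and $l_t$ is transversal to $Y$. So we may assume $R_t\cap Y=P_t$. Dualizing \eqref{ribbon} gives $\omega_{R_t}|_{l_t}\cong\sO_{l_t}(-3)\cong\omega_S|_{l_t}$. The map $\Pic(R_t)\to\Pic(l_t)$ is injective, as $H^1(\sO_{l_t}(1))=0$. Hence $\det\sN_{R|S}\cong\sO_R$ for $R=\bigcup R_t$. Moreover, by \eqref{ribbon},
\begin{equation}\label{Rcoh}
h^0(\sO_{R_t}(-H))=1,\qquad h^1(\sO_{R_t}(-H))=0 .
\end{equation}

Let $e=a_2-1-u$. Since $Y$ meets the Cohen--Macaulay curve $R$ properly, restriction to $Y$ gives a commutative diagram with exact rows
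\[
\begin{array}{ccccccc}
H^1(\sO_S(-eF))&\to&\Ext^1_S(\sI_R(eF),\sO_S)&\to&H^0(\sO_R)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
H^1(\sO_Y(-ef))&\to&\Ext^1_Y(\sI_P(ef),\sO_Y)&\to&H^0(\sO_P)&\to&0 .
\end{array}
\]
The left vertical map is bijective, and the right one is onto by \eqref{Rcoh}. So \eqref{BP} is the restriction of an extension
\begin{equation}\label{G}
0\to\sO_S(uF)\to\sG\to\sI_R((a_2-1)F)\to0 .
\end{equation}
Its image in $H^0(\sO_R)$ is constant on each $l_t$ and is a unit along $P$. Hence it is a unit, and $\sG$ is locally free. We define $\sE$ by \eqref{elm}.

\medskip
\noindent\textbf{Step 3:} The instantonic condition.

By \eqref{G} and \eqref{Rcoh} we have $R^i\pi_*\sG(-D)=0$ for $i\ne1$, while $R^1\pi_*\sG(-D)$ is supported on the zeros of $\Delta$ and has length one at each of them. So \eqref{elm} shows that the only nonzero direct image of $\sE(-D)$ is $V=R^1\pi_*\sE(-D)$, and that
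\[
0\to W\to V\to R^1\pi_*\sG(-D)\to0
\]
is exact. On every fibre $h^2(\sE_F(-1))=0$, and then $h^0(\sE_F(-1))=0$ by duality. Thus $V$ is locally free, and $k_1=j+1$.

Restriction to $Y$ maps \eqref{elm} to \eqref{B}, so $A_h$ factors through $V$. This gives inclusions $W\subset V\subset W^\vee$. By \eqref{cok} the nonzero stalks of $W^\vee/W$ are cyclic of length two, so each has exactly one submodule of length one. The factorization $A_h=v^Tv$ gives inclusions $W\subset\sO_\p^{\oplus j+1}\subset W^\vee$, where the first quotient again has length one at each zero of $\Delta$. Therefore $V=\sO_\p^{\oplus j+1}$, and $\sE(-H)=\sE(-D-F)$ has no cohomology.

\medskip
\noindent\textbf{Step 4:} An admissible curve.

Consider the composition $\sO_S(uF-Y)\to\sG(-Y)\to\sE$, and let $\Gamma$ be its zero scheme. Outside $Y$ it agrees with $R$. On $Y$ the map is the multiplication by $Q$ followed by the inclusion of the subbundle $\sO_Y(L)\subset\sE_Y$, so $\Gamma\cap Y$ is the divisor of $Q$. Hence $\Gamma$ is a curve. Since $uF-Y=-H+(a_0+a_1-1)F$, the bundle $\sE$ fits into \eqref{serre}, and $\Gamma$ is admissible by Step 3.
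\end{construction}

\begin{proposition}\label{jless}
Let $j\ge1$ and $w\ge0$ satisfy $j\delta+w\le\eps$. For all $k_1>j$ and $\ell\ge0$ there is a $\mu$-stable instanton of type $(j,w,\ell)$ with $c_2F=k_1$.
\end{proposition}

\begin{proof}
Add $k_1-j-1$ sections and $\ell$ lines to the curve $\Gamma$ of Construction \ref{main}, as in Construction \ref{add}. Let $\sE'$ be the bundle determined by the resulting admissible curve. This curve meets $Y$ in the divisor of $Q$ and in $\ell$ further reduced points, so $\sE'$ has type $(j,w,\ell)$. It dominates $\p$, so $H^0(\sE'(F))=0$ by \eqref{inv}. As $w\le\eps<a_2$, Lemma \ref{stab} shows that $\sE'$ is $\mu$-stable.
\end{proof}

\section{The case $j=k_1$}

Here we need Hankel matrices of constant corank one. For $n\ge0$ let $X_n\subset\Af^{2n+1}$ be the set of tuples $h$ such that $A_h=(h_{a+b})_{0\le a,b\le n}$ has rank exactly $n$. It is open in the hypersurface $\det A_h=0$. If $\kappa$ spans $\ker A_h$, the differential of the determinant at $h$ is a nonzero multiple of
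\begin{equation}\label{tangent}
\dot h\mapsto\sum_{a,b}\kappa_a\kappa_b\dot h_{a+b}.
\end{equation}
The coefficients of this form are those of the nonzero polynomial $(\sum\kappa_az^a)^2$, so $X_n$ is smooth. It is irreducible, because the pairs $([\kappa],h)$ with $A_h\kappa=0$ form a vector bundle over $\PP^n$.

Let $\sL_1,\sL_2$ be line bundles on a scheme $B$. The total space of $\bigoplus_{i=0}^{2n}\sL_1^2\otimes\sL_2^i$ contains a locally trivial fibration $\sX\to B$ with fibre $X_n$. A section $h$ of $\sX$ determines two vector bundles on $B$: the image $V_h\subset\bigoplus_{i=0}^n\sL_1\otimes\sL_2^i$ of $A_h$, and $T_h=h^*T_{\sX|B}$. When $B=\p$, $\sL_1=\sO_\p(w)$ and $\sL_2=\sO_\p(\delta)$, we say that $h$ has \emph{degree} $(w,\delta)$. We call it \emph{good} if $V_h$ is trivial and $T_h$ is globally generated.

In the following proof, Step 1 is modelled on the axially symmetric hyperbolic monopoles of \cite{At}. Step 2 is the classical reduction of Hankel matrices by continued fractions (compare \cite{Brg}). Step 3 is the usual smoothing of two free rational curves \cite[Chapter II]{Ko}. We use the fact that, in a flat family of projective curves, the scheme of sections of a smooth quasi-projective fibration is smooth over the base at every section $h$ with $H^1(T_h)=0$ (see \cite[Sections I.2 and II.1]{Ko}).

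\begin{lemma}\label{good}
For all $n,w,\delta\ge0$ there is a good section of degree $(w,\delta)$. The values of such sections at any given point of $\p$ contain a dense open subset of $X_n$.
\end{lemma}

\begin{proof}
Being good is an open condition. If $h$ is good, the scheme of sections is smooth at $h$ and the evaluation at any point has surjective differential. So the second assertion follows from the first. We argue by induction on $n$. For $n=0$ take $h=0$. Let $n\ge1$. Constant sections are good of degree $(0,0)$, so the three steps below complete the proof.

\medskip
\noindent\textbf{Step 1:} Degree $(1,0)$.

Let $s,t$ be homogeneous coordinates on $\p$ and let $\theta$ be the angle $\pi/(n+2)$. We view real algebraic numbers in $\kk$ through a fixed embedding. Put
\[
h_{n-1}=s^2,\qquad h_n=-2\cos\theta\,st,\qquad h_{n+1}=t^2,
\]
and $h_i=0$ otherwise. The first and the last principal $n\times n$ minors of $A_h$ are $\pm s^{2n}$ and $\pm t^{2n}$. The vector with entries $\kappa_i=\sin((i+1)\theta)s^it^{n-i}$ lies in the kernel, because $\sin(i\theta)+\sin((i+2)\theta)=2\cos\theta\sin((i+1)\theta)$ and $\sin0=\sin((n+2)\theta)=0$. So $h$ is a section of $\sX$.

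The numbers $\sin((i+1)\theta)$ are positive for $0\le i\le n$. Hence the $\kappa_i$ form a basis of $H^0(\sO_\p(n))$, and the coefficients of \eqref{tangent} form a basis of $H^0(\sO_\p(2n))$. It follows that
\begin{align*}
V_h&\cong\coker\bigl(\sO_\p(-n-1)\to\sO_\p(-1)^{\oplus n+1}\bigr)\cong\sO_\p^{\oplus n},\\
T_h&\cong\ker\bigl(\sO_\p(2)^{\oplus 2n+1}\to\sO_\p(2n+2)\bigr)\cong\sO_\p(1)^{\oplus2n}.
\end{align*}

\noindent\textbf{Step 2:} Degree $(0,1)$.

For $(\gamma,\beta,h')\in\mathbb G_m\times\Af^1\times\Af^{2n-1}$ put $h'(x)=\sum_{i=0}^{2n-2} h'_ix^i$, and
\[
g(x)=1-\beta x-x^2h'(x),\qquad h(x)=\sum_{i\ge0} h_ix^i=\gamma/g(x).
\]
Taking the first $2n+1$ coefficients of $h(x)$ defines an isomorphism onto $\{h_0\ne0\}\subset\Af^{2n+1}$. It is homogeneous if $\gamma,\beta,h'_i,h_i$ have weights $0,1,i+2,i$. We have
\[
\sum_{a,b\ge0}h_{a+b}x^ay^b=\frac{xh(x)-yh(y)}{x-y}=\frac{\gamma}{g(x)g(y)}\Bigl(1+xy\,\frac{xh'(x)-yh'(y)}{x-y}\Bigr).
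\]
So $A_h=\gamma\,U\,((1)\oplus A_{h'})\,U^T$, where $U$ is the unitriangular matrix of the multiplication by $1/g$ modulo $x^{n+1}$. In particular $X_n\cap\{h_0\ne0\}\cong\mathbb G_m\times\Af^1\times X_{n-1}$.

By induction there is a good section $h'$ of degree $(1,1)$ for $X_{n-1}$. With $\gamma=1$ and $\beta=0$ it gives a section $h$ of degree $(0,1)$, and $U$ is an automorphism of $\bigoplus_{i=0}^n\sO_\p(i)$. Thus $V_h\cong\sO_\p\oplus V_{h'}$ and $T_h\cong\sO_\p\oplus\sO_\p(1)\oplus T_{h'}$, and $h$ is good.

\medskip
\noindent\textbf{Step 3:} The degrees of good sections are closed under addition.

Blow up a point of $\p\times\Af^1$. We get a family of smooth rational curves over $\Af^1$ with one reducible fibre $B_0=B'\cup B''$. Choose $\sL_1,\sL_2$ on the total space having the two given degrees on $B'$ and $B''$. The values at the node of the good sections over $B'$, and of those over $B''$, both contain a dense open subset of $X_n$. So there is a section $h$ over $B_0$ which is good on both components.

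Let $x$ be a smooth point of $B_0$. Then $H^1(T_h)=H^1(T_h(-x))=0$, and $V_h(-x)$ has no cohomology. Hence $h$ deforms to sections over the smooth fibres, and these are good by semicontinuity. Their degree is the sum of the two given degrees.
\end{proof}

\begin{proposition}\label{jequal}
Let $j\ge1$ and $0\le w<a_2$ satisfy $p(j,w)\ge a_2$. Then there is an instanton of type $(j,w,0)$ with $k_1=j$. It is $\mu$-stable if $p(j,w)>a_2$.
\end{proposition}

\begin{proof}
Let $h$ be a good section of degree $(w,\delta)$ for $X_j$, and write $p=p(j,w)$. As $V_h$ is trivial, $\ker A_h\cong\sO_\p(-p)$. The bundle $\sB_h$ has splitting type $(1,-1)$ on every ruling, so for some integer $e$ there is an exact sequence
\[
0\to\sO_Y(D-pF)\to\sB_h\to\sO_Y(-D+eF)\to0 .
\]
The restriction $H^1(\sO_S(2H+bF))\to H^1(\sO_Y(2H+bF))$ is onto for every $b$, because $H^2(\sO_S(H+(a_2+b)F))=0$. So the sequence is the restriction of an extension
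\[
0\to\sO_S(D-pF)\to\sG\to\sO_S(-D+eF)\to0 .
\]
The only nonzero direct image of $\sG(-D)$ is $\pi_*\sG(-D)=\sO_\p(-p)$, and it maps isomorphically onto $\ker A_h\subset W$. Define $\sE$ by \eqref{elm}. Then the only nonzero direct image of $\sE(-D)$ is
\[
R^1\pi_*\sE(-D)\cong W/\ker A_h\cong V_h\cong\sO_\p^{\oplus j}.
\]
So $k_1=j$ and $\sE(-H)$ has no cohomology. By \eqref{elm2} we have $\pi_*\sE\cong\pi_*\sG(-Y)\cong\sO_\p(a_2-1-p)$. We conclude by Lemma \ref{stab}.
\end{proof}

We can now combine the three constructions.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\sE$ be an instanton of type $(j,w,\ell)$. By Proposition \ref{nec} we have $w\ge0$ and $0\le j\le k_1$. If $j<k_1$, then \eqref{formula} gives (i). If $j=k_1$, then $\ell=0$, and $H^0(\sE)=0$ gives $p(k_1,w)\ge a_2$. This is (ii). If $\sE$ is $\mu$-stable, then $H^0(\sE(F))=0$ and the inequality is strict.

Conversely, assume (i). If $\nu\ge0$ we use Proposition \ref{easy}. Otherwise $\varphi(j)<0$, so $j\ge1$ and $j\delta<\eps$. Then Proposition \ref{jless} applies with $w=0$ and $\ell=\nu-\varphi(j)$.

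Now assume that (ii) holds and (i) does not. If $k_1=0$, then $p(0,w)=w=\nu=a_2+k-1$, and we use Proposition \ref{easy}. If $k_1\ge1$, then $\nu<\varphi(k_1-1)$, which reads $(2k_1+1)w<\eps-(2k_1-1)\delta$. So $w<a_2$ and Proposition \ref{jequal} applies.
\end{proof}

\section{Unobstructed instanton bundles}

For an instanton $\sE$ put $\sT=R^1\pi_*\sEnd\,\sE$. By Lemma \ref{fibres}(iii) we have $R^2\pi_*\sEnd\,\sE=0$. So $\sT$ commutes with base change, and
\begin{equation}\label{ext}
\Ext^2(\sE,\sE)\cong H^1(\p,\sT),\qquad\Ext^3(\sE,\sE)=0 .
\end{equation}

\begin{lemma}\label{quot}
If $\sE$ is an instanton of type $(j,w,\ell)$, there is a surjection
\[
\sT\to R^1\pi_*\sO_Y(L'-L)\cong\bigoplus_{i=0}^{2j-1}\sO_\p(2w-\eps+i\delta).
\]
\end{lemma}

\begin{proof}
The map $\sT\to R^1\pi_*\sEnd\,\sE_Y$ is onto by Lemma \ref{fibres}(iii). The sequence \eqref{can} gives a map $\sEnd\,\sE_Y\to\sO_Y(L'-L)$ whose cokernel has finite length, and $R^1\pi_*$ is right exact on $Y$. The isomorphism follows from relative duality, since $L-L'+K_{Y|\p}=(2j-1)C+(\eps-2w)f$.
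\end{proof}

\begin{proposition}\label{odd}
Suppose $\delta=0$ and $\eps=2w+1$, and let $j\ge1$. Assume either $k_1=j+1$ and $\ell\ge0$, or $k_1=j$, $\ell=0$ and $(j+1)w>a_2$. Then there is a $\mu$-stable instanton $\sE$ of type $(j,w,\ell)$ with $c_2(\sE)F=k_1$ and $\Ext^2(\sE,\sE)=0$.
\end{proposition}

\begin{proof}
Fix $t_0\in\p$, let $F$ be the fibre over $t_0$ and put $l=F\cap Y$. Let $\sF$ be a bundle on $F$ with $\sF_l\cong\sO_l(j)\oplus\sO_l(-j-1)$, and let $\sF'$ be the kernel of $\sF\to\sO_l(-j-1)$. Then $\sF'(1)_l$ is naturally an extension of $\sO_l(j+1)$ by $\sO_l(-j-1)$. If it does not split, it defines a point
\[
\iota(\sF)\in\PP\bigl(H^1(\sO_l(-2j-2))\bigr)=\PP^{2j}.
\]
The subbundle $\sO_l(j)\subset\sF_l$ is unique and rigid. So this construction works in families of constant splitting type on $l$, and it commutes with base change. For the bundles \eqref{elm} we have $\iota(\sE_F)=[h(t_0)]$, by \eqref{elm2}.

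Put $m=k_1+j-1$. Consider the $\mu$-stable instantons with the given $k_1$ and type which satisfy the following conditions: the splitting type on $l$ is $(j,-j-1)$, the point $\iota(\sE_F)$ is defined, and $h^1(\sEnd\,\sE_F)=2j+m$. We claim that the closure of the set of their points $\iota(\sE_F)$ has dimension at least $m$.

If $k_1=j+1$, apply Construction \ref{main} to the tuples $h$ with $\Delta(t_0)\ne0$. Then $\sG_F$ is trivial, so $h^0(\sE_F)=0$ by \eqref{elm2}, and $h^1(\sEnd\,\sE_F)=4j$ by Lemma \ref{fibres}(iv). Adding $\ell$ lines in other fibres does not change $\sE_F$, by the local form of \eqref{localext}. By Lemma \ref{matrices} the points $[h(t_0)]$ are dense in $\PP^{2j}$.

If $k_1=j$, take the bundles of Proposition \ref{jequal}. They have $h^0(\sE_F)=1$ and $h^1(\sEnd\,\sE_F)=4j-1$. By Lemma \ref{good} the points $[h(t_0)]$ are dense in a hypersurface of $\PP^{2j}$. This proves the claim.

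The $\mu$-stable bundles with fixed Chern classes form a bounded family \cite{HL}, and the conditions above are constructible. So our bundles are parametrized by finitely many smooth varieties, and on one of them the image of $\iota$ has dimension at least $m$. By generic smoothness the differential of $\iota$ has rank at least $m$ at some point $\sE$. A tangent vector along which $\sE_F$ deforms trivially lies in the kernel of this differential. Therefore the composition
\[
H^1(S,\sEnd\,\sE)\to H^0(\p,\sT)\to\sT\otimes\kk(t_0)=H^1(F,\sEnd\,\sE_F)
\]
has rank at least $m$.

By Lemma \ref{quot} there is an exact sequence $0\to\sT'\to\sT\to\sO_\p(-1)^{\oplus2j}\to0$. Thus $H^0(\sT)=H^0(\sT')$ and $\dim\sT'\otimes\kk(t_0)=m$. It follows that $\sT'$ is generated by global sections at $t_0$, hence outside a finite set. So $H^1(\sT')=0$ and $H^1(\sT)=0$, and we conclude by \eqref{ext}.
\end{proof}

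\begin{proof}[Proof of Theorem \ref{T2}]
Let $\sE$ be a $\mu$-stable instanton of type $(j,w,\ell)$ with $\Ext^2(\sE,\sE)=0$, and suppose that (a) fails. By Theorem \ref{T1} we have $k_1\ge1$, so $\nu<0$. Formula \eqref{formula} reads
\[
\nu=\delta j^2+(2w-\eps)j+w+\ell,
\]
hence $j\ge1$. By \eqref{ext} and Lemma \ref{quot} we have $2w-\eps\ge-1$. Now $\nu<0$ forces $\eps=2w+1$ and $\delta=0$, and $\nu=w-j+\ell$. If $j<k_1$, then $\nu>w-k_1$. If $j=k_1$, Proposition \ref{nec} and stability give $\nu=w-k_1$ and $(k_1+1)w>a_2$. So (b) holds.

Conversely, case (a) is Proposition \ref{easy}. In case (b) we may assume $\nu<0$. If $\nu>w-k_1$, then $k_1\ge2$ and we apply Proposition \ref{odd} with $j=k_1-1$ and $\ell=\nu-w+j$. If $\nu=w-k_1$, we apply it with $j=k_1$.

The vanishing of $\Ext^3$ is \eqref{ext}, and the splitting on lines is Lemma \ref{fibres}(ii). Instantons form an open subset of the moduli space of $\mu$-stable sheaves. So $\MI(c_2(\sE))$ is smooth at $\sE$, and by Riemann--Roch its dimension there is
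\[
1-\chi(\sE,\sE)=-3-\tfrac12K_S\bigl(4c_2(\sE)-c_1(\sE)^2\bigr)=2\bigl(c-5+2k_1(c+1)+3k_2\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The component of Theorem \ref{T2} need not be the only one. Take $S=S(a,a,a+3^r)$, $\nu=0$ and $2k_1>3^r$. For $1\le i\le r$ define $j$ and $w$ by $2j+1=3^i$ and $2w=3^r-3^{r-i}$. By Proposition \ref{jless} and \eqref{formula}, the moduli space contains bundles of type $(j,w,0)$. As $2w<\eps$, we have $H^1(\sO_Y(L'-L))=0$, so the subbundle $\sO_Y(L)\subset\sE_Y$ survives every small deformation of $\sE$. We obtain $r$ disjoint non-empty open subsets, hence at least $r$ irreducible components.
\end{remark}

\end{document}
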